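\documentclass[10pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\eu}{\mathbf{e}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\e}{\varepsilon}
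\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Affine Laumon spaces and quiver gauge theories]{Affine Laumon Spaces and the Integrable Systems of Quiver Gauge Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the instanton partition function of an arbitrary unitary quiver gauge theory with a full surface operator is determined by commuting non-stationary differential equations. These can be taken of order two for the affine quivers of types $A$, $D$, $E_6$ and $E_7$. In the Nekrasov--Shatashvili limit, the function becomes a joint eigenfunction of a complete set of commuting differential operators, whose eigenvalues are the chiral ring expectation values of the theory without surface operator. We also prove the $K$--theoretic versions of these equations.
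\end{abstract}

\maketitle

\section{Introduction}

\noindent A finite quiver $Q$ with vertex set $I$, together with positive integers $(n_i)_{i\in I}$, determines an $\mathcal N=2$ gauge theory on $\BC^2$. Its gauge group is $\prod_i U(n_i)$, and it has one bifundamental hypermultiplet for every arrow. We allow loops, multiple arrows, and any number of fundamental hypermultiplets, which will be called flavors. When a full surface operator is inserted, the instantons are parametrized by products $\CM_\bd$ of affine Laumon spaces, one for each vertex. Here:
$$
\bd\in\BN^S, \qquad S=\{(i,k) : i\in I,\ 1\le k\le n_i\}
$$
Every arrow or flavor $e$ gives a vector bundle $\CE_e$ on $\CM_\bd$. This bundle depends on a discrete choice, namely how the flags at the two ends of $e$ interlace (Subsection \ref{sub:quiver}). The choice is part of the surface operator, and we allow all possibilities. The partition function is:
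\begin{equation}\label{eqn:z}
Z=\sum_{\bd\in\BN^S}\bx^\bd\int_{\CM_\bd}\prod_e c(\CE_e,m_e)
\end{equation}
where $c(\CE,m)$ is the product of $w+m$ over the Chern roots $w$ of $\CE$. The integrals are equivariant. They are polynomial in the masses $m_e$, and rational in the Coulomb parameters $(a_s)_{s\in S}$ and the parameters $\e_1,\e_2$ of the $\Omega$--background.

\medskip

\noindent When $Q$ is a single loop, \eqref{eqn:z} integrates the Chern polynomial of the tangent bundle. Negu\c{t} \cite{Ng} proved a conjecture of Braverman \cite{B} which says that, up to an explicit factor, this series solves the non-stationary Calogero--Moser equation. That theorem is one case of a general expectation (\cite{NS}, \cite{AT}, \cite{Ne1}): for every quiver, $Z$ should be the wave function of a quantization of the Seiberg--Witten integrable system. In this paper we prove a form of this statement for all quivers.

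\medskip

\noindent For $s=(i,k)$ we write $s\pm1=(i,k\pm1)$. Let $D_s=x_s\partial_{x_s}$, extended periodically in $k$, and set:
\begin{equation}\label{eqn:p}
P_s=a_s+\e_1(D_s-D_{s-1}), \qquad C_i=\e_1\e_2D_{i,n_i}+\frac12\sum_{k=1}^{n_i}P_{i,k}^2, \qquad \fq_i=\prod_{k=1}^{n_i}x_{i,k}
\end{equation}
The $\fq_i$ are the gauge couplings. If we put $x_s=t_s/t_{s+1}$ with $t_{i,n_i+1}=t_{i,1}/\fq_i$, and multiply all series by $\prod_s t_s^{a_s/\e_1}$, then $P_s$ becomes $\e_1t_s\partial_{t_s}$ and $D_{i,n_i}$ becomes $\fq_i\partial_{\fq_i}$. By a \textbf{differential operator} we will mean a formal sum:
\begin{equation}\label{eqn:diff}
\sum_{\bd\in\BN^S}\bx^\bd h_\bd(P), \qquad h_\bd\in\BQ[P,m,\e_1,\e_2]
\end{equation}
The two essential requirements are that $h_\bd$ is a polynomial, and that its coefficients do not involve the Coulomb parameters. Finally, the rank of $\bigoplus_e\CE_e$ on $\CM_\bd$ is a linear function of $\bd$, which we write as $\sum_s\nu_sd_s$.

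\begin{theorem}\label{thm:main}
For every $i\in I$ there is a unique differential operator $\sum_{\bd\neq0}\bx^\bd h_{i,\bd}(P)$ such that:
\begin{equation}\label{eqn:main}
H_i\cdot Z=\frac12\sum_{k=1}^{n_i}a_{i,k}^2\cdot Z, \qquad\text{where}\qquad H_i=C_i+\sum_{\bd\ne0}\bx^\bd h_{i,\bd}(P)
\end{equation}
The operators $H_i$ commute, and $Z$ is the only solution of \eqref{eqn:main} with constant term $1$. The polynomial $h_{i,\bd}$ is homogeneous of degree $2+\sum_sd_s(\nu_s-2)$.

Suppose that $Q$ is of type $\widehat A_r$, $\widehat D_r$, $\widehat E_6$ or $\widehat E_7$, that $(n_i)$ is a multiple of the minimal imaginary root, and that there are no flavors. Then there is a full surface operator with all $\nu_s=2$, and for it every $H_i$ has order two.
\end{theorem}

\noindent Let $Z^\circ$ be the Nekrasov partition function of the same theory without surface operator. It is the power series in the $\fq_i$ obtained by replacing affine Laumon spaces with moduli spaces of framed sheaves on $\BP^2$. Let $b_{i,j}$ be $j!\ch_j$ of the fiber at the origin of the $i$--th universal sheaf, which is the observable usually denoted by $\operatorname{Tr}\phi_i^j$. We write $\la b_{i,j}\ra^\circ$ for the series $Z^\circ$ with this class inserted in the integrals.

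\begin{theorem}\label{thm:ns}
The limits:
$$
\Psi=\lim_{\e_2\to0}\frac Z{Z^\circ}, \qquad\qquad E_{i,j}=\lim_{\e_2\to0}\frac{\la b_{i,j}\ra^\circ}{Z^\circ}
$$
exist. There are pairwise commuting differential operators, independent of $\e_2$:
$$
\CH_{i,j}=\sum_{k=1}^{n_i}P_{i,k}^j+O(\bx) \qquad (i\in I,\ j\ge1)
$$
such that $\CH_{i,j}\cdot\Psi=E_{i,j}\Psi$.
\end{theorem}

\noindent The operators with $j\le n_i$ are algebraically independent, and there are as many of them as variables $t_s$. Thus they form a quantum integrable system. Proposition \ref{prop:baxter} shows that they satisfy the difference equations of Nekrasov, Pestun and Shatashvili \cite{NPS}, whose classical limit defines the Seiberg--Witten geometry of the quiver \cite{NP}.

\medskip

\noindent Both theorems have analogues in $K$--theory. Let $Z^K$ be the generating series of the equivariant Euler characteristics of $\bigotimes_e\sum_l(-\mu_e)^l\wedge^l\CE_e^\vee$ on the spaces $\CM_\bd$. Write $u_s=e^{a_s}$, $q_1=e^{\e_1}$, $q_2=e^{\e_2}$ and:
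$$
\sP_s=u_sq_1^{D_s-D_{s-1}}, \qquad \Gamma_i=q_2^{D_{i,n_i}}\prod_{k=1}^{n_i}u_{i,k}^{D_{i,k}-D_{i,k-1}}q_1^{(D_{i,k}-D_{i,k-1})^2/2}
$$
A \textbf{difference operator} is a formal sum $\sum\bx^\bd h_\bd(\sP)$, where the $h_\bd$ are Laurent polynomials over $\BQ(q_1,q_2,\mu)$.

\begin{theorem}\label{thm:k}
There are difference operators $A_i=1+O(\bx)$ such that the operators $A_i\Gamma_i$ commute and fix $Z^K$. Moreover, Theorem \ref{thm:ns} holds for $Z^K$ in the limit $q_2\to1$. Here $b_{i,j}$ is the $j$--th Adams operation of the fiber of the universal sheaf, for $j\in\BZ$, and $\CH_{i,j}=\sum_k\sP_{i,k}^j+O(\bx)$ are difference operators.
\end{theorem}

\noindent Let us recall what was known. For one vertex and no matter, equation \eqref{eqn:main} is the affine Toda equation of Braverman \cite{B}, and the comparison with $Z^\circ$ is due to Braverman and Etingof \cite{BE}. Nekrasov (\cite{Ne1}, \cite{Ne2}) introduced $qq$--characters as a general tool for finding such equations, and derived them for one vertex with an adjoint or with $2n$ flavors. The latter case was related to the Knizhnik--Zamolodchikov equation in \cite{NT} and to spin chains in \cite{JLN}. In $K$--theory, the single loop is the subject of Shiraishi's conjectures \cite{S}. Its Toda degeneration is treated by Di Francesco and Kedem \cite{DK}, and its limit $q_2\to1$ by Lee \cite{L}. All of this work concerns quivers of type $A$. We are not aware of earlier equations for $Z$ in types $D$ and $E$, or for general quivers.

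\medskip

\noindent The proof starts from Nekrasov's Dyson--Schwinger equation, which compares the fixed points before and after a box is added (Proposition \ref{prop:ds}). For a general quiver, the matter term of this equation has poles coming from the neighboring vertices. The $qq$--character cancels these by further corrections, which are integrals over Nakajima varieties and are hard to control. We instead expand at infinite mass, where those poles disappear. The equation then becomes a recursion with polynomial coefficients, which turns every tautological insertion into a differential operator. Since the resulting operator is a priori polynomial in the masses, nothing is lost by expanding. The same recursion applies to any invertible multiplicative class, and this yields both the comparison with $Z^\circ$ and the passage to $K$--theory. Treating matter and the Todd class as formal twists is an idea that we borrow from the work of Coates and Givental \cite{CG} in Gromov--Witten theory.

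\medskip

\noindent All our statements concern formal power series in $\bx$. The operators are given by the recursion \eqref{eqn:solution} and by formula \eqref{eqn:dressing}. We do not sum their coefficients in closed form, and in particular we do not express them through elliptic functions in types $\widehat D$ and $\widehat E$.

\section{Quivers and the cohomology of affine Laumon spaces}\label{sec:geom}

\subsection{}
A \textbf{character} is a finite sum $X=\sum_wc_we^w$, where $c_w\in\BZ$ and the weights $w$ are linear forms in the equivariant parameters. We write:
$$
X^*=\sum_w c_we^{-w}, \qquad \ch_j(X)=\sum_wc_w\frac{w^j}{j!}, \qquad \eu(X)=\prod_ww^{c_w}
$$
For a Laurent series in $z^{-1}$, the symbol $\Res_z$ denotes the coefficient of $z^{-1}$. On a rational function it equals the sum of the residues at all finite poles.

\subsection{}\label{sub:fixed}
We will need parabolic sheaves of arbitrary type. Fix $n\ge1$ and ranks $r_1,\dots,r_n\ge0$. Consider flags of torsion free sheaves:
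$$
\CF_n(-\BP^1\times\{0\})=\CF_0\subset\CF_1\subset\dots\subset\CF_n
$$
on $\BP^1\times\BP^1$, framed at infinity, such that $\CF_k/\CF_{k-1}$ has rank $r_k$ along $\BP^1\times\{0\}$. We call the indices $k$ \textbf{steps}. The moduli spaces of such flags are smooth, being components of the fixed locus of $\BZ/n\BZ$ on a moduli space of framed sheaves. They are the affine Laumon spaces if all $r_k=1$, and the moduli spaces of framed sheaves if $n=1$. We refer to \cite{FFNR}, \cite{FR}, \cite{Ng} for the geometry. Integrals are defined by localization, so the fixed point formulas below are all that we will use.

\medskip

\noindent For $1\le k\le n$, the framing $W_k$ is the sum of the exponentials of $r_k$ Coulomb parameters, and these parameters are independent variables. Extend it to $k\in\BZ$ by $W_{k+n}=q_2^{-1}W_k$. A fixed point $\lambda$ assigns a partition $\lambda^w=(\lambda^w_0\ge\lambda^w_1\ge\dots)$ to each weight $w$ of each $W_k$, in such a way that $\lambda^{w-\e_2}=\lambda^w$. The tautological bundles have characters:
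\begin{equation}\label{eqn:v}
V_k=\sum_{j\le k}\ \sum_{w\in W_j}e^w\cdot\frac{1-q_1^{\lambda^w_{k-j}}}{1-q_1}
\end{equation}
Thus $V_{k+n}=q_2^{-1}V_k$, and the degree of $\lambda$ is given by $d_k=\rk V_k$. We set:
$$
U_k=W_k-(1-q_1)(V_k-V_{k-1})
$$
This character has rank $r_k$, and it satisfies:
\begin{align}
\ch_1(U_k)&=\ch_1(W_k)+\e_1(d_k-d_{k-1}) \label{eqn:c1}\\
U_1+\dots+U_n&=W_1+\dots+W_n-(1-q_1)(1-q_2)V_n \label{eqn:total}
\end{align}
We say that $\lambda^+$ is obtained from $\lambda$ by adding a \textbf{box of step $k$ and weight $z$} if $V_k(\lambda^+)=V_k(\lambda)+e^z$, and $V_l(\lambda^+)=V_l(\lambda)$ for all $l\not\equiv k$ mod $n$. Such a box is called addable for $\lambda$ and removable for $\lambda^+$.

\subsection{}
Consider a second moduli space with $n'$ steps, and denote its data by primes. An \textbf{interlacing} is a non-decreasing map $\sigma:\BZ\to\BZ$ such that $\sigma(l+n')=\sigma(l)+n$. It turns a flag $\CF_\bullet$ with $n$ steps into a flag $\CF_{\sigma(\bullet)}$ with $n'$ steps. The bundle $\operatorname{Ext}^1(\CF'_\bullet,\CF_{\sigma(\bullet)}(-\infty))$ has character:
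\begin{equation}\label{eqn:ext}
E^\sigma(\lambda,\lambda')=\sum_{l\text{ mod }n'}\Bigg[V_{\sigma(l)}U_l'^*+q_1^{-1}\sum_{\sigma(l)<k\le\sigma(l+1)}W_kV_l'^*\Bigg]
\end{equation}
The tangent space has character $T(\lambda)=E^\id(\lambda,\lambda)$. The following facts will be proved in Section \ref{sec:proofs}.

\begin{proposition}\label{prop:ext}
(a) The character \eqref{eqn:ext} has non-negative coefficients. The weights of $T(\lambda)$ are non-zero and have the form $a-a'+k\e_1+l\e_2$, where $a,a'$ are Coulomb parameters and $k,l\in\BZ$. If $\lambda$ is not empty, then $-\e_1$ is one of them.

(b) Adding to $\lambda$ a box of step $k$ and weight $z$ increases \eqref{eqn:ext} by:
\begin{equation}\label{eqn:var1}
e^z\sum_{\sigma(l)=k}U_l'^*
\end{equation}
Adding to $\lambda'$ a box of step $l$ and weight $z$ increases \eqref{eqn:ext} by:
\begin{equation}\label{eqn:var2}
q_1^{-1}e^{-z}\sum_{\sigma(l)<k\le\sigma(l+1)}U_k
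\end{equation}
\end{proposition}

\subsection{}\label{sub:quiver}
Now attach a moduli space as in Subsection \ref{sub:fixed} to each vertex $i$ of $Q$, with $n_i$ steps and its own Coulomb parameters. Steps are denoted by $s=(i,k)$, and $S$ is the set of those with $1\le k\le n_i$. A fixed point is a tuple $\lambda=(\lambda_i)_{i\in I}$, and $T(\lambda)=\sum_iT(\lambda_i)$. Choose an interlacing $\sigma_e$ for every arrow $e:i\to j$, and a step $s(e)\in S$ for every flavor $e$. The bundles $\CE_e$ have characters:
$$
E_e(\lambda)=\begin{cases}E^{\sigma_e}(\lambda_i,\lambda_j)&\text{if }e:i\to j\text{ is an arrow}\\ V_{s(e)}(\lambda)&\text{if }e\text{ is a flavor}\end{cases}
$$
In the setting of the Introduction we have $W_s=e^{a_s}$ for all $s\in S$, and:
\begin{equation}\label{eqn:loc}
Z=\sum_\lambda\bx^{\bd(\lambda)}\frac{\prod_e\prod_{w\in E_e(\lambda)}(w+m_e)}{\eu(T(\lambda))}, \qquad
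Z^K=\sum_\lambda\bx^{\bd(\lambda)}\frac{\prod_e\prod_{w\in E_e(\lambda)}(1-\mu_ee^{-w})}{\prod_{w\in T(\lambda)}(1-e^{-w})}
\end{equation}
By Proposition \ref{prop:ext}, in this setting $\dim\CM_\bd=2\sum_s d_s$ and:
\begin{equation}\label{eqn:nu}
\nu_{i,k}=\sum_{e:i\to j}\#\sigma_e^{-1}(k)+\sum_{e:j\to i}\big(\sigma_e(k+1)-\sigma_e(k)\big)+\#\{\text{flavors at }(i,k)\}
\end{equation}

\subsection{}
We will replace the Chern polynomial by more general multiplicative classes. For any $\BQ$--algebra $B$, let:
$$
\wt B=B((\zeta))((\beta))
$$
The variable $\beta$ will be an inverse mass or a radius. The variable $\zeta$ is only needed in Proposition \ref{prop:bulk}. Let $R$ be a polynomial ring over a field of characteristic zero. We assume that $\e_1,\e_2$ are among its variables, and that the Coulomb parameters are not. A series $\varphi(u)$ is \textbf{admissible} if:
$$
\varphi=c\cdot\exp\psi, \qquad c\in\wt R^\times, \qquad \psi\in\zeta R[u][[\zeta]]+\beta R[u]((\zeta))[[\beta]]
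$$
For a character $X=\sum c_we^w$, we then have:
\begin{equation}\label{eqn:phi}
\varphi(X):=\prod_w\varphi(w)^{c_w}=c^{\rk X}\exp\Big(\sum_wc_w\psi(w)\Big)
\end{equation}
If the rank is fixed, every coefficient of \eqref{eqn:phi} in $\beta$ and $\zeta$ is a universal polynomial in the $\ch_j(X)$.

\begin{definition}
A \textbf{theory} consists of the data of Subsection \ref{sub:quiver}, a ring $R$, and an admissible series $\varphi_e$ for each arrow and flavor. For a function $f$ on the fixed points, we set:
$$
\la f\ra=\sum_\lambda\bx^{\bd(\lambda)}f(\lambda)\frac{\Phi(\lambda)}{\eu(T(\lambda))}, \qquad\text{where}\quad \Phi(\lambda)=\prod_e\varphi_e(E_e(\lambda))
$$
and $Z=\la1\ra$. The theory is \textbf{full} if $r_s=1$ for all $s$. It is \textbf{abelian} if $\sum_{k=1}^{n_i}r_{i,k}=1$ for all $i$.
\end{definition}

\noindent Every full theory has an associated \textbf{bulk theory}, with the same quiver and the same series $\varphi_e$. In the bulk theory the vertex $i$ has a single step, with framing $\sum_ke^{a_{i,k}}$ and variable $\fq_i$, and all interlacings are the identity. We denote its sums by $\la f\ra^\circ$ and $Z^\circ$. In either theory, let $U^i$ be the sum \eqref{eqn:total} for the vertex $i$, and let $b_{i,j}=j!\ch_j(U^i)$.

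\subsection{}
For a step $s$, define the rational function:
$$
Y_s(z)=\prod_w(z-w)^{c_w}=z^{r_s}+y_{s,1}z^{r_s-1}+y_{s,2}z^{r_s-2}+\dots \qquad\text{where } U_s=\sum_wc_we^w
$$
Let $\Lambda$ be the polynomial ring over $R$ in the symbols $y_{s,j}$, for $s\in S$ and $j\ge1$. Its elements define functions on the fixed points. By Newton's identities, $\Lambda$ is also freely generated by the $\ch_j(U_s)$. Since $U_{i,k+n_i}=q_2^{-1}U_{i,k}$, it contains the classes $y_{s,j}$ and $\ch_j(U_s)$ for all steps $s$.

\medskip

\noindent Suppose that $\lambda^+$ is obtained from $\lambda$ by adding a box of step $s$ and weight $z$. This subtracts $(1-q_1)e^z$ from $U_s$ and adds it to $U_{s+1}$, and likewise for their periodic translates. Hence there is an $R$--algebra homomorphism $\Sigma_s(z):\Lambda\to\Lambda[z]$ such that:
\begin{equation}\label{eqn:shift}
f(\lambda^+)=\big(\Sigma_s(z)f\big)(\lambda)
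\end{equation}
for all such pairs. By Proposition \ref{prop:ext}(b), the character $E_e(\lambda^+)-E_e(\lambda)$ has constant rank, and its $\ch_j$ is the value at $\lambda$ of a fixed element of $\Lambda[z]$. For a loop, one sees this by changing the two arguments of \eqref{eqn:ext} one after the other and using \eqref{eqn:shift}. Therefore, \eqref{eqn:phi} gives an element:
\begin{equation}\label{eqn:m}
M_s(z)\in\wt{\Lambda[z]} \qquad\text{such that}\qquad \Phi(\lambda^+)=M_s(z)(\lambda)\cdot\Phi(\lambda)
\end{equation}
The crucial property of $M_s(z)$ is that its coefficients in $\beta$ and $\zeta$ are \emph{polynomials} in $z$.

\begin{proposition}\label{prop:ds}
In any theory, let $s$ be a step and $r=r_{s+1}$. For all $l\ge0$ and $f\in\Lambda$:
\begin{equation}\label{eqn:ds}
\Big\la y_{s+1,r+1+l}\cdot f\Big\ra=(-1)^{r+1}x_s\left\la\Res_z\frac{(z+\e_1)^lM_s(z)}{Y_s(z)}\,\Sigma_s(z)f\right\ra
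\end{equation}
\end{proposition}

\noindent For one vertex with flavors and $f=1$, this is the Dyson--Schwinger equation of \cite{Ne1}, \cite{Ne2}, \cite{NT}. The general case follows from the same cancellation of residues, and we prove it in Section \ref{sec:proofs}.

\section{Differential operators and the main theorems}\label{sec:main}

\subsection{}
The right-hand side of \eqref{eqn:ds} is divisible by $x_s$, and what stands inside its bracket lies in $\wt\Lambda$. So the equation can be iterated.

\begin{proposition}\label{prop:reduce}
(a) In a full theory, for every $f\in\wt\Lambda$ there is an operator:
$$
\widehat f=\sum_\bd\bx^\bd f_\bd(P), \quad f_\bd\in\wt{R[P]}, \qquad\text{such that}\qquad \la f\ra=\widehat f\cdot Z
$$

(b) In an abelian theory, $\la f\ra/Z\in\wt{R[a]}[[\bx]]$ for every $f\in\wt{\Lambda[a]}$.
\end{proposition}

\begin{proof}
Let $J\subset\Lambda$ be the ideal generated by the $y_{s,j}$ with $s\in S$ and $j>r_s$. In case (a) we have $\Lambda=B+J$, where $B$ is the polynomial ring over $R$ in the classes $p_s=-y_{s,1}=\ch_1(U_s)$.

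In case (b), extend scalars to $B=R[a]$. Each vertex has one step $s\in S$ of rank one, with some Coulomb parameter $a$. By \eqref{eqn:c1} we have $p_s=a+\sum_ty_{t,1}$ at every fixed point, where $t\in S$ runs over the other steps of that vertex. These $y_{t,1}$ lie in $J$.

In both cases we can therefore choose, depending $\BQ$--linearly on $f$, a finite decomposition:
$$
f=\pi(f)+\sum_{s+1\in S}\ \sum_{l\ge0}y_{s+1,r_{s+1}+1+l}\cdot g_{s,l}(f)
$$
which holds at every fixed point and has $\pi(f)\in B$. Let:
$$
L_s(f)=(-1)^{r_{s+1}+1}\sum_l\frac{(z+\e_1)^l}{Y_s(z)}\,\Sigma_s(z)g_{s,l}(f)\ \in\Lambda((z^{-1}))
$$
Extend $\pi$ and $L_s$ to $\wt\Lambda$ coefficient by coefficient, and put $\rho_s(f)=\Res_z\big(M_s(z)L_s(f)\big)\in\wt\Lambda$. Then \eqref{eqn:ds} gives $\la f\ra=\la\pi f\ra+\sum_sx_s\la\rho_sf\ra$, and hence:
\begin{equation}\label{eqn:solution}
\la f\ra=\sum_{N\ge0}\ \sum_{s_1,\dots,s_N}x_{s_1}\cdots x_{s_N}\Big\la\pi\rho_{s_N}\cdots\rho_{s_1}f\Big\ra
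\end{equation}
In case (a), formula \eqref{eqn:c1} shows that $\la g(p)\ra=g(P)\cdot Z$ for $g\in\wt B$. In case (b), we have $\la g\ra=gZ$ for $g\in\wt B$. Both claims follow.
\end{proof}

\subsection{}
Consider a full theory. For a series $F=\sum\bx^\bd F_\bd(a)$ with coefficients rational in the Coulomb parameters, let:
$$
[F]=\sum_\bd\bx^\bd F_\bd(P)
$$
Such sums form an algebra, with $P_s\bx^\bd=\bx^\bd(P_s+\e_1(d_s-d_{s-1}))$. We have $[F]\cdot1=F$ and $[F][G]=[[F]\cdot G]$. Since $[Z]=1+O(\bx)$ is invertible, the operator of Proposition \ref{prop:reduce}(a) is unique, and:
\begin{equation}\label{eqn:dressing}
\widehat f=[\la f\ra][Z]^{-1}
\end{equation}
The coefficients of the right-hand side could a priori have poles along all the hyperplanes $P_s-P_t+k\e_1+l\e_2=0$ and $k\e_1+l\e_2=0$. Proposition \ref{prop:reduce} says that these poles cancel.

\medskip

\noindent Since $2\ch_2(U_s)=p_s^2-2y_{s,2}$, taking $\ch_2$ of \eqref{eqn:total} gives:
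$$
\e_1\e_2d_{i,n_i}+\sum_{k=1}^{n_i}\left(\frac{p_{i,k}^2}2-y_{(i,k),2}\right)=\frac12\sum_{k=1}^{n_i}a_{i,k}^2
$$
at every fixed point. Therefore, the operator:
\begin{equation}\label{eqn:h}
H_i=C_i-\sum_{k=1}^{n_i}\widehat y_{(i,k),2}
\end{equation}
satisfies $H_i\cdot Z=\frac12\sum_ka_{i,k}^2\cdot Z$. We have $H_i-C_i=O(\bx)$, because $y_{s,2}$ vanishes at the empty fixed point. The difference $H_i[Z]-[Z]C_i$ has the form $[F]$, since the terms ending in $D_{i,n_i}$ cancel. Applying it to $1$ shows that $F=0$, so:
\begin{equation}\label{eqn:conj}
H_i=[Z]\,C_i\,[Z]^{-1}
\end{equation}

\subsection{}
Let us call a series \textbf{regular} if none of its coefficients has a pole along $\e_2=0$.

\begin{proposition}\label{prop:bulk}
Consider a full theory in which the series $\varphi_e$ do not involve $\zeta$. Then the following series are regular:
\begin{equation}\label{eqn:regular}
\log\frac Z{Z^\circ} \qquad\text{and}\qquad \frac1{\e_2}\left(\frac{\la b_{i,j}\ra}Z-\frac{\la b_{i,j}\ra^\circ}{Z^\circ}\right)
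\end{equation}
\end{proposition}

\begin{proof}
We begin by reducing to abelian theories. A fixed point is a tuple of partitions $(\lambda^s)_{s\in S}$, one for each Coulomb parameter. The character \eqref{eqn:ext} is the sum of the same characters for all pairs of partitions. Hence $Z$ is a specialization of the following sum over a larger quiver.

The vertices of the new quiver are the elements $s=(i,k)\in S$. The vertex $s$ has $n_i$ steps, with framing $e^{a_s}$ at step $k$ and zero framing at the other steps, and with variables $x_{s,1},\dots,x_{s,n_i}$. Each arrow $i\to j$ of $Q$ gives an arrow from every vertex over $i$ to every vertex over $j$. Each flavor at $i$ gives a flavor at every vertex over $i$. Finally, for each ordered pair $s\ne t$ over the same vertex of $Q$ there is an arrow with $\sigma=\id$ and $\varphi(u)=1/u$. These arrows account for the off-diagonal part of $T(\lambda)$. We recover $Z$ by setting $x_{s,l}=x_{i,l}$.

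The series $1/u$ is not admissible. To fix this, choose distinct integers $\kappa_s$, substitute:
\begin{equation}\label{eqn:far}
a_s\mapsto a_s+\kappa_s\zeta^{-1}
\end{equation}
and expand in $\zeta$. The substitution does not affect $T(\lambda^s)$, and it shifts the argument of each $\varphi$ by a multiple of $\zeta^{-1}$. All the shifted series are admissible, so we obtain an abelian theory. Call its partition function $Z'$. The same construction turns the bulk theory into an abelian theory with one step at each vertex, whose partition function we call $Z''$. Its variables are identified with $\fq_s=\prod_lx_{s,l}$. We claim that:
\begin{equation}\label{eqn:claim}
\log Z'-\log Z''\in\wt{R[a,\e_1^{-1}]}[[\bx]]
\end{equation}

\smallskip

\noindent\emph{Monomials which are not products of the $\fq_s$.} By \eqref{eqn:c1} we have:
$$
\e_1(D_{s,l}-D_{s,l-1})\log Z'=\frac{\la\ch_1(U_{s,l})\ra}{Z'}-\ch_1(W_{s,l})
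$$
So Proposition \ref{prop:reduce}(b) proves \eqref{eqn:claim} for the coefficients of all such monomials.

\smallskip

\noindent\emph{Products of the $\fq_s$.} Let $s=(i,k)$ and $n=n_i$. The degree $d_{s,l}$ is the sum of the rows $\lambda^s_r$ with $r\equiv l-k$ mod $n$. Therefore:
$$
d_{s,k}\ge d_{s,k+1}\ge\dots\ge d_{s,k+n-1}
$$
with equality throughout if and only if $\lambda^s_{rn}=\dots=\lambda^s_{rn+n-1}$ for all $r$. Let $N$ be the part of $Z'$ where equality holds for every $s$. Since this condition defines a face of the cone of degrees, $\log N$ is the part of $\log Z'$ which involves only the $\fq_s$.

For a fixed point which contributes to $N$, we have $V_{s,k}=\dots=V_{s,k+n-1}$. This character is the one-step character $\CV$ of the partition $(\lambda^s_{rn})_{r\ge0}$, with framing $\CW=e^{a_s}$. We also have $U_{s,l}=0$ for $l\not\equiv k$, and:
$$
U_{s,k}=\CU:=\CW-(1-q_1)(1-q_2)\CV
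$$
Consider an arrow from $s$ to $s'=(j,k')$, and evaluate \eqref{eqn:ext} by summing over $k'\le l<k'+n_j$. The result is:
$$
q_2^{-c}\cdot E, \qquad\text{where}\qquad E=\CV\,\CU'^*+q_1^{-1}q_2^{-1}\CW\,\CV'^*, \qquad c=\left\lfloor\frac{\sigma(k')-k}n\right\rfloor
$$
Note that $E$ is the one-step Ext character. Similarly, a flavor contributes $q_2^{-c}\CV$ for some fixed integer $c$. For the tangent character of a single partition we have $c=0$. We conclude that $N$ is obtained from $Z''$ by replacing each $\varphi_e(u)$ with $\varphi_e(u-c_e\e_2)$, for certain integers $c_e$.

Adjoin a variable $\tau$ to $R$, and let $Z''_\tau$ be the abelian theory with series $\varphi_e(u-\tau c_e\e_2)$. It equals $Z''$ at $\tau=0$ and $N$ at $\tau=1$. We have $\partial_\tau\log Z''_\tau=\la G\ra/Z''_\tau$, where each coefficient of $G$ in $\beta,\zeta$ is an $R[\tau]$--linear combination of the classes $\e_2\ch_j(E)$ and $\e_2\ch_j(\CV)$. The identities:
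$$
E=\frac{\CW\CW'^*-\CU\CU'^*}{(1-q_1)(1-q_2)}, \qquad\qquad \CV=\frac{\CW-\CU}{(1-q_1)(1-q_2)}
$$
show that $\e_1G\in\wt{\Lambda[a,\tau]}$. Applying Proposition \ref{prop:reduce}(b) and integrating over $0\le\tau\le1$ completes the proof of \eqref{eqn:claim}.

\smallskip

Now write a coefficient of $\log(Z/Z^\circ)$ in $\bx$ and $\beta$ as $F/(\e_2^l\Delta)$, where $F\in R[a]$ and $\Delta$ is a product of linear forms not proportional to $\e_2$. By \eqref{eqn:claim}, after the substitution \eqref{eqn:far} every coefficient of $F$ in $\zeta$ is divisible by $\e_2^l$. The coefficient of $\zeta^0$ is $F$ itself. This proves that the first series in \eqref{eqn:regular} is regular.

For the second series, \eqref{eqn:total} shows that in both the full and the bulk theory:
\begin{equation}\label{eqn:b}
b_{i,j}=\sum_ka_{i,k}^j-\e_1\e_2\sum_{v\in V}g_j(v)
\end{equation}
Here $V$ is the tautological character at the last step of the vertex $i$, and $g_j\in\BQ[\e_1,\e_2][u]$ is the same polynomial in both cases. Add a flavor at this step with $\varphi(u)=\exp(\beta\tau g_j(u))$, where $\tau$ is a new variable of $R$. Apply the first statement to the enlarged theory, and take the coefficient of $\tau$.
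\end{proof}

\subsection{}\label{sub:mass}
Let us return to the series \eqref{eqn:z}. Take $R=\BQ[m,\e_1,\e_2]$ and:
\begin{equation}\label{eqn:large}
\varphi_e(u)=u+m_e+\beta^{-1}=\beta^{-1}\exp\log\big(1+\beta(u+m_e)\big)
\end{equation}
These series are admissible. The resulting theory is \eqref{eqn:z} with every $m_e$ replaced by $m_e+\beta^{-1}$.

By Proposition \ref{prop:ext}(a), the sums $\la f\ra$ and $\la f\ra^\circ$ defined with Chern polynomials have coefficients which are polynomial in the masses. The same is then true of \eqref{eqn:dressing} and \eqref{eqn:regular}. If $F(m)$ is a polynomial, then it is the coefficient of $\beta^0$ in $F(m+\beta^{-1})$. So Propositions \ref{prop:reduce}(a) and \ref{prop:bulk} hold for \eqref{eqn:z} itself. In particular, \emph{for every $f\in\Lambda$, the operator $\widehat f$ is a differential operator in the sense of \eqref{eqn:diff}}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
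The operator \eqref{eqn:h} has the required form. It is unique because $[Z]$ is invertible, and the $H_i$ commute by \eqref{eqn:conj}. The eigenvalue of $\sum_iC_i$ on $\bx^\bd$ differs from its eigenvalue on $1$ by:
$$
\e_1\sum_sa_s(d_s-d_{s-1})+\frac{\e_1^2}2\sum_s(d_s-d_{s-1})^2+\e_1\e_2\sum_id_{i,n_i}
$$
This is non-zero for $\bd\ne0$, so \eqref{eqn:main} determines the coefficients of $Z$ recursively. The coefficient of $\bx^\bd$ in $Z$ is homogeneous of degree $\sum_sd_s(\nu_s-2)$, and in $\la y_{s,2}\ra$ its degree is larger by two. Formula \eqref{eqn:dressing} then gives the degree of $h_{i,\bd}$.

It remains to find interlacings with all $\nu_s=2$. Take a word in the alphabet $I$ in which $i$ occurs $n_i$ times. Repeat it periodically in both directions, and number the occurrences of each letter by $\BZ$. For $e:i\to j$, let $\sigma_e(l)$ be the number of the last $i$ which does not come after the $l$--th $j$. By \eqref{eqn:nu}, each loop at $i$ contributes $2$ to $\nu_{i,k}$. The rest of $\nu_{i,k}$ counts the letters adjacent to $i$ which lie between the $k$--th and the $(k+1)$--th $i$, with the multiplicity of the edges. One checks directly that $\nu_s=2$ for all $s$, for any power of the following words:
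$$
\begin{array}{lll}
\widehat A_r: & 0\ 1\ \cdots\ r & \text{a cycle, } r\ge0\\[3pt]
\widehat D_r: & 0\ 1\ 2\ \cdots\ r\ \ (r-2)\ \cdots\ 3\ 2 & 0,1\text{ joined to }2;\ \ r-1,r\text{ joined to }r-2\\[3pt]
\widehat E_6: & 0\ 1\ 2\ 2'\ 0\ 2\ 3\ 3'\ 0\ 3\ 1\ 1' & \text{three arms }0,\ k,\ k'\\[3pt]
\widehat E_7: & 4\ 0\ 3\ 1\ 2\ 4\ 3\ 5\ 6\ 4\ 0\ 5\ 7\ 6\ 4\ 5\ 3\ 2 & \text{a chain }1,\dots,7;\ \ 0\text{ joined to }4
\end{array}
$$
In type $\widehat D_r$, the vertices $2,\dots,r-2$ form a chain. In each case the multiplicities of the letters are the coordinates of the minimal imaginary root.
\end{proof}

\begin{remark}
The condition $\nu_s=2$ on a periodic word is the defining condition of Green's full heaps \cite{G}, which are related to minuscule representations. We know no such word for $\widehat E_8$. For that quiver Theorem \ref{thm:main} still provides the equations, but it does not bound their order independently of $\bd$.
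\end{remark}

\begin{remark}
If $Q$ has no loops, then the coefficient of $x_s$ in $H_i$, for $s=(i,k)$, is:
$$
-\prod_{s(e)=s}(P_s+m_e)\prod_{e:i\to j}\ \prod_{\sigma_e(l)=k}(P_s-P_{j,l}+m_e)\prod_{e:j\to i}\ \prod_{\sigma_e(k)<l\le\sigma_e(k+1)}(P_{j,l}-P_s-\e_1+m_e)
$$
where $P_{j,l+n_j}=P_{j,l}-\e_2$. This follows from \eqref{eqn:ds} with $l=0$ and $f=1$.
\end{remark}

\begin{remark}
Let $Q$ be a single loop with $\sigma=\id$. At $m=0$ the series $Z$ counts fixed points, so it equals $\delta^{-1}$, where $\delta=\prod_{k=1}^n\prod_{l\ge k}(1-x_k\cdots x_l)$. At $m=\e_1$ we have $Z=1$, by Proposition \ref{prop:ext}(a). The coefficients of the operator:
$$
\delta^{1-m/\e_1}\,H\,\delta^{m/\e_1-1}-C
$$
are thus homogeneous quadratic polynomials in $P,m,\e_1,\e_2$ which vanish at $m=0$ and at $m=\e_1$. So this operator is $m(m-\e_1)$ times a function of $\bx$ alone. In this way Theorem \ref{thm:main} forces the shape of the hamiltonian of \cite{Ng}, where the function is identified as the elliptic Calogero--Moser potential.
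\end{remark}

\subsection{}
We now pass to the limit $\e_2\to0$.

\begin{proof}[Proof of Theorem \ref{thm:ns}]
By Subsection \ref{sub:mass}, the series $Z/Z^\circ$ is regular, so $\Psi$ exists and has constant term $1$. Write $b=b_{i,j}$. Multiplication by a series in the $\fq_i$ commutes with all $P_s$, hence:
\begin{equation}\label{eqn:eigen}
\widehat b\cdot\frac Z{Z^\circ}=\frac{\la b\ra}Z\cdot\frac Z{Z^\circ}
\end{equation}
Since $\widehat b$ is regular, this shows that $\la b\ra/Z$ is regular. By the second part of \eqref{eqn:regular}, the series $\la b\ra^\circ/Z^\circ$ is also regular, and it has the same value $E_{i,j}$ at $\e_2=0$.

Let $\CH_{i,j}$ be the value of $\widehat b$ at $\e_2=0$. Its constant term is obtained by evaluating $b$ at the empty fixed point, so it equals $\sum_kP_{i,k}^j$. Formula \eqref{eqn:eigen} gives $\CH_{i,j}\cdot\Psi=E_{i,j}\Psi$. Because $E_{i,j}$ involves $\bx$ only through the $\fq_i$, this is equivalent to:
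\begin{equation}\label{eqn:diag}
\CH_{i,j}=[\Psi]\,[E_{i,j}]\,[\Psi]^{-1}
\end{equation}
The operators $[E_{i,j}]$ are functions of the commuting variables $P_s$ and $\fq_i$. Hence the $\CH_{i,j}$ commute.
\end{proof}

\noindent To compare with \cite{NP} and \cite{NPS}, let us collect the hamiltonians into generating series:
$$
\sY_i(z)=z^{n_i}\exp\Bigg(-\sum_{j\ge1}\frac{\CH_{i,j}}{jz^j}\Bigg)
$$

\begin{proposition}\label{prop:baxter}
Replace every $m_e$ by $m_e+\beta^{-1}$, and expand first in $\beta$ and then in $z^{-1}$. Then the following series contains no negative powers of $z$:
$$
\sY_i(z+\e_1)+\frac{(-1)^{n_i}\fq_i}{\sY_i(z)}\prod_{\text{flavors }e\text{ at }i}(z+m_e)\prod_{e:i\to j}\sY_j(z+m_e)\prod_{e:j\to i}(-1)^{n_j}\sY_j(z+\e_1-m_e)
$$
\end{proposition}

\begin{proof}
We work in the theory \eqref{eqn:large}, and first show that $f\mapsto\lim_{\e_2\to0}\la f\ra^\circ/Z^\circ$ is a ring homomorphism on polynomials in the $b_{i,j}$. Add several flavors $\exp(\beta\tau_\alpha g_{j_\alpha}(u))$ as in the proof of Proposition \ref{prop:bulk}. The argument following \eqref{eqn:eigen} applies to the enlarged theory, so:
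$$
2\e_1\e_2\,\fq_i\partial_{\fq_i}\log Z^\circ=\sum_ka_{i,k}^2-\frac{\la b_{i,2}\ra^\circ}{Z^\circ}
$$
is regular. Thus $\e_2\log Z^\circ$ is regular. By \eqref{eqn:b}, inserting $b_{i_\alpha,j_\alpha}$ amounts to applying a constant minus $\e_1\e_2\beta^{-1}\partial_{\tau_\alpha}$. Multiplicativity in the limit follows.

Now divide \eqref{eqn:ds} for the bulk theory, with $f=1$, by $Z^\circ$ and let $\e_2\to0$. The series $M_s(z)$ is read off from \eqref{eqn:var1} and \eqref{eqn:var2}. Loops produce no extra factor, since $\Sigma_s(z)$ is the identity modulo $\e_2$ when there is a single step. We obtain the claim with $E_{i,j}$ in place of $\CH_{i,j}$, and it remains to conjugate by $[\Psi]$ using \eqref{eqn:diag}.
\end{proof}

\subsection{}
For a rational function $F$ of $u_s,q_1,q_2$ over $\BQ(\mu)$, let $F_\beta$ be the result of the substitution $u_s=e^{\beta a_s}$, $q_1=e^{\beta\e_1}$, $q_2=e^{\beta\e_2}$. It is a Laurent series in $\beta$, whose coefficients are rational in $a,\e_1,\e_2$.

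\begin{lemma}\label{lem:poles}
Let $\chi=e^\ell$ be a primitive monomial in $u_s,q_1,q_2$. If no coefficient of $F_\beta$ has a pole along $\ell=0$, then $F$ has no pole along $\chi=1$.
\end{lemma}

\begin{proof}
Otherwise $F=A/((1-\chi)^NB)$, where $N\ge1$ and $A,B$ are Laurent polynomials not divisible by $1-\chi$. Every coefficient of $A_\beta=F_\beta(1-e^{\beta\ell})^NB_\beta$ then vanishes on $\ell=0$. Exponentials of distinct linear forms are linearly independent, so $A$ vanishes on the subtorus $\chi=1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:k}]
Take $R=\BQ(\mu)[\e_1,\e_2]$ and $\varphi_e(u)=1-\mu_ee^{-\beta u}$. Add one more loop at each vertex, with $\sigma=\id$ and:
$$
\varphi(u)=\frac u{1-e^{-\beta u}}
$$
All these series are admissible. By \eqref{eqn:loc}, the partition function of this full theory is $Z^K_\beta$, and the same holds for the bulk theories. The $j$--th Adams operation $b$ of $U^i$ becomes $\sum_l(j\beta)^l\ch_l(U^i)\in\wt\Lambda$.

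In $K$--theory, let $[F]$ be obtained from $F$ by substituting $\sP$ for $u$. Consider:
$$
\widehat b=[\la b\ra][Z^K]^{-1}, \qquad\qquad A_i=[Z^K]\cdot\Gamma_i[Z^K]^{-1}\Gamma_i^{-1}
$$
Conjugation by $\Gamma_i$ multiplies $\bx^\bd$ on the right by a monomial in $\sP,q_1,q_2$. So by Proposition \ref{prop:ext}(a), the coefficients of $\widehat b$ and $A_i$ are rational functions of $\sP$ whose denominators are products of factors:
$$
1-q_1^kq_2^l \qquad\text{and}\qquad 1-q_1^kq_2^l\,\sP_s/\sP_t \quad (s\ne t)
$$
The monomials in the factors of the second kind are primitive.

By Proposition \ref{prop:reduce}(a), the coefficients of $\widehat b_\beta$ are polynomial in $P,\e_1,\e_2$. Lemma \ref{lem:poles} then shows that $\widehat b$ is a difference operator with no pole at $q_2=1$. Next, $\Gamma_i$ becomes a scalar multiple of $\exp(\beta C_i/\e_1)$, so \eqref{eqn:conj} gives:
$$
(A_i)_\beta=\exp\left(\frac{\beta H_i}{\e_1}\right)\exp\left(-\frac{\beta C_i}{\e_1}\right)
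$$
The coefficient of $\bx^\bd$ on the right involves at most $\sum_s d_s$ factors from $H_i-C_i$, so it converges $\beta$--adically. It is polynomial in $P$ at each order in $\beta$. Lemma \ref{lem:poles} shows that $A_i$ is a difference operator. The operators $A_i\Gamma_i=[Z^K]\Gamma_i[Z^K]^{-1}$ commute, and they fix $Z^K=[Z^K]\cdot1$.

Finally, Proposition \ref{prop:bulk} and Lemma \ref{lem:poles} show that the $K$--theoretic series:
$$
\frac Z{Z^\circ} \qquad\text{and}\qquad \frac1{1-q_2}\left(\frac{\la b\ra}Z-\frac{\la b\ra^\circ}{Z^\circ}\right)
$$
have no pole at $q_2=1$. These two facts and the regularity of $\widehat b$ are all that was used in the proof of Theorem \ref{thm:ns}, so that proof applies with $q_2=1$ in place of $\e_2=0$.
\end{proof}

\section{Proofs of the geometric relations}\label{sec:proofs}

\subsection{}
We first treat the Ext bundle.

\begin{proof}[Proof of Proposition \ref{prop:ext}]
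Formula \eqref{eqn:var1} is immediate from \eqref{eqn:ext}. For the other statements, consider:
$$
\overline V_l=V_{\sigma(l)}, \qquad\qquad \overline W_l=\sum_{\sigma(l-1)<k\le\sigma(l)}W_k
$$
These are the characters of a fixed point $\overline\lambda$ with $n'$ steps: a weight $w$ of $W_k$ which occurs in $\overline W_j$ carries the partition $(\lambda^w_{\sigma(j+r)-k})_{r\ge0}$. We have $\overline U_l=\sum_{\sigma(l-1)<k\le\sigma(l)}U_k$ and $E^\sigma(\lambda,\lambda')=E^\id(\overline\lambda,\lambda')$. So we may assume that $n=n'$ and $\sigma=\id$.

Adding a box of step $l$ to $\lambda'$ changes $V'_l$, $U'_l$, $U'_{l+1}$ by $e^z$, $-(1-q_1)e^z$, $(1-q_1)e^z$, respectively, and likewise for their periodic translates. The change in \eqref{eqn:ext} is therefore:
$$
e^{-z}\Big[(1-q_1^{-1})(V_{l+1}-V_l)+q_1^{-1}W_{l+1}\Big]=q_1^{-1}e^{-z}U_{l+1}
$$
which proves \eqref{eqn:var2}.

For part (a), let $\xi=q_2^{1/n}$ and put $V=\sum_{k=1}^n\xi^kV_k$ and $W=\sum_{k=1}^n\xi^kW_k$. By \eqref{eqn:v}, a weight $w$ of $W_j$ contributes $e^w\xi^j$ to $W$, and $e^w\xi^j\sum_{r\ge0}\sum_{0\le c<\lambda^w_r}\xi^rq_1^c$ to $V$. Comparing with \eqref{eqn:ext}, we see that $E^\id(\lambda,\lambda')$ is the part of:
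\begin{equation}\label{eqn:plain}
VW'^*+q_1^{-1}\xi^{-1}WV'^*-(1-q_1^{-1})(1-\xi^{-1})VV'^*
\end{equation}
which involves only integer powers of $q_2$. By the standard formula (\cite[Theorem 2.11]{NY}, \cite{CO}), the contribution to \eqref{eqn:plain} of a pair of partitions $\alpha,\alpha'$ is the ratio of their framing monomials times:
$$
\sum_{\square\in\alpha}q_1^{\operatorname{arm}_\alpha(\square)}\xi^{-\operatorname{leg}_{\alpha'}(\square)-1}+\sum_{\square\in\alpha'}q_1^{-\operatorname{arm}_{\alpha'}(\square)-1}\xi^{\operatorname{leg}_\alpha(\square)}
$$
This has non-negative coefficients. When $\alpha=\alpha'$ it does not contain $1$, and each corner of $\alpha$ contributes $q_1^{-1}$. All the claims of (a) follow.
\end{proof}

\subsection{}
It remains to prove the Dyson--Schwinger equation.

\begin{proof}[Proof of Proposition \ref{prop:ds}]
Fix the vertex of $s$ and omit it from the notation, so that $s=k$. Formula \eqref{eqn:v} gives:
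$$
U_k=\sum_{j\le k}\sum_{w\in W_j}e^wq_1^{\lambda^w_{k-j}}-\sum_{j<k}\sum_{w\in W_j}e^wq_1^{\lambda^w_{k-1-j}}
$$
The weights $w$ are distinct modulo $\BZ\e_1$, so two terms cancel exactly when they have the same $w$ and $\lambda^w_{k-j}=\lambda^w_{k-1-j}$. It follows that:
\begin{equation}\label{eqn:corners}
Y_k(u)=\frac{\prod_{z\text{ addable of step }k}(u-z)}{\prod_{z\text{ removable of step }k-1}(u-z-\e_1)}
\end{equation}
and that all the linear factors in this formula are distinct.

Let $\lambda^+$ be obtained from $\lambda$ by adding a box of step $k$ and weight $z$. Apply \eqref{eqn:var1} to the first argument of $E^\id(\lambda,\lambda)$, and then \eqref{eqn:var2} to the second. We get:
$$
T(\lambda^+)-T(\lambda)=\Big[e^zU_k(\lambda)^*-1\Big]+\Big[q_1^{-1}e^{-z}U_{k+1}(\lambda^+)+1\Big]
$$
By \eqref{eqn:corners}, neither bracket contains the zero weight. The Euler class of the first bracket is the inverse of the residue of $1/Y_k(u)$ at $u=z$, computed at $\lambda$. The second bracket has rank $r+1$. Its Euler class is $(-1)^{r+1}$ times the residue of $Y_{k+1}(u+\e_1)$ at $u=z$, computed at $\lambda^+$. Hence:
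\begin{equation}\label{eqn:pair}
\frac1{\eu(T(\lambda^+))}\,\underset{u=z}{\Res}\ Y_{k+1}(u+\e_1)\Big|_{\lambda^+}=\frac{(-1)^{r+1}}{\eu(T(\lambda))}\,\underset{u=z}{\Res}\ \frac1{Y_k(u)}\Big|_\lambda
\end{equation}
Multiply \eqref{eqn:pair} by $(z+\e_1)^l$ and by the identity:
$$
\bx^{\bd(\lambda^+)}f(\lambda^+)\Phi(\lambda^+)=x_s\,\bx^{\bd(\lambda)}\big(M_s(z)\Sigma_s(z)f\big)(\lambda)\,\Phi(\lambda)
$$
which follows from \eqref{eqn:shift} and \eqref{eqn:m}. Then sum over all pairs $(\lambda,\lambda^+)$.

On the left, fix $\lambda^+$. By \eqref{eqn:corners}, its removable boxes of step $k$ are all the poles of $Y_{k+1}(u+\e_1)$. So the sum over them gives:
$$
\Res_u\,(u+\e_1)^lY_{k+1}(u+\e_1)=y_{k+1,r+1+l}
$$
On the right, fix $\lambda$. Each coefficient of $(u+\e_1)^lM_s(u)\Sigma_s(u)f$ in $\beta$ and $\zeta$ is a polynomial in $u$. So the addable boxes of step $k$ account for all the poles of its quotient by $Y_k(u)$, and the sum over them is the residue which appears in \eqref{eqn:ds}.
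\end{proof}

\end{document}
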